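\documentclass[10pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Rips}{\mathrm{Rips}}

\title{A short proof of the combination theorem for complexes of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alizadeh proved that a group acting cocompactly and acylindrically on a hyperbolic $\CAT(0)$ complex is relatively hyperbolic, provided the simplex stabilizers are relatively hyperbolic and include into one another as full relatively quasiconvex subgroups. We give a short metric proof, which also identifies the parabolic subgroups and shows that the stabilizers are full relatively quasiconvex. No boundary is constructed. The main observation is that a loop made of boundedly many geodesics of stabilizers contracts inside a union of boundedly many such geodesics, and that such a union is coarsely one--dimensional. For hyperbolic stabilizers, the $\CAT(0)$ hypothesis can be replaced by a bound on the area of loops of bounded length.
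\end{abstract}

\tableofcontents

\section{Introduction}

A combination theorem deduces negative curvature of a group from negative curvature of the pieces it is built from. Bestvina and Feighn \cite{BF} proved such a theorem for graphs of hyperbolic groups by metric methods. Dahmani \cite{Dah} treated acylindrical graphs of relatively hyperbolic groups dynamically: he glued the boundaries of the vertex groups into a compactum and applied Yaman's characterization of relative hyperbolicity \cite{Yam}. Martin \cite{Mar} carried this method over to $\CAT(0)$ complexes of hyperbolic groups. His construction was adapted by Martin and Osajda \cite{MO} to combinatorial nonpositive curvature, by Pal and Paul \cite{PP} to simple complexes of relatively hyperbolic groups, and by Alizadeh \cite{Ali} to obtain the theorem below. We give a new proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{Ali}}]\label{thm:complex}
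Let $G$ be the fundamental group of a developable, nonpositively curved complex of groups $G(\YY)$ over a finite scwol, and let $X$ be the $\CAT(0)$ $M_\kappa$--complex realizing its universal cover. Assume that the local groups are relatively hyperbolic, that the structure maps are inclusions of full relatively quasiconvex subgroups, that $X$ is hyperbolic, and that $G$ acts acylindrically on $X$. Then $G$ is relatively hyperbolic, each of its maximal parabolic subgroups contains a maximal parabolic subgroup of a vertex stabilizer with finite index, and every simplex stabilizer is full relatively quasiconvex in $G$.
\end{theorem}

Our conventions agree with those of \cite{Ali} and are recalled in Section \ref{sec:background}. We work with the following version for group actions, in which $G_\sigma$ denotes the pointwise stabilizer of a simplex $\sigma$ and RQC abbreviates relatively quasiconvex.

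\begin{theorem}[{\cite[Theorem 1.2]{Ali}}]\label{thm:main}
Let $G$ act cocompactly and acylindrically on a hyperbolic $\CAT(0)$ $M_\kappa$--complex $X$, where $\kappa\le 0$. Assume that every $G_\sigma$ is relatively hyperbolic, and that $G_\tau$ is a full RQC subgroup of $G_\sigma$ whenever $\sigma\subset\tau$. Then $G$ is relatively hyperbolic, and the following hold.
\begin{enumerate}
\item The maximal parabolic subgroups of $G$ are the commensurators of the maximal parabolic subgroups $Q$ of vertex stabilizers, and each $Q$ has finite index in its commensurator.
\item Every $G_\sigma$ is full RQC in $G$.
\end{enumerate}
\end{theorem}

Most of the work in \cite{Mar,Ali} goes into topologizing a candidate boundary, proving it compact and metrizable, and checking the dynamics. We show directly that the cusped space $Z$ of $G$ is hyperbolic. Besides standard facts, we quote three results: the descriptions of relative hyperbolicity and of relative quasiconvexity by cusped spaces, and the ``guessing geodesics'' criterion of Masur--Schleimer and Bowditch. We use no combination theorem and no lemma from \cite{Mar} or \cite{Ali}, and we need neither finite height nor limit set intersection theorems. Those papers also produce an explicit model of the boundary, which is not part of the theorems above and which we do not recover.

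The argument runs as follows. Inside $Z$ there is a cusped space $Z_\sigma$ for each $G_\sigma$, and we call the geodesics of these subspaces \emph{segments}. A loop made of $k$ segments determines a loop in $X$ of bounded length, hence of bounded area. Lifting a filling disc shows that the original loop coarsely contracts in a union of boundedly many segments. This union has asymptotic dimension at most one, so the loop folds up like a loop in a tree, with an error depending only on $k$. Next we lift geodesics of $X$ to $Z$ as efficiently as possible. Hyperbolicity of $X$ cuts a triangle of such lifts down to a loop with $k$ segments, for one fixed $k$. Acylindricity then limits the ways in which this loop can fold, and the triangle is forced to be slim.

Two actions of $\ZZ^2$ with cyclic stabilizers illustrate the two steps. For the action on a line through a projection $\ZZ^2\to\ZZ$, the $Z_v$ are parallel strips in the plane. A loop with $k$ segments is thin, but only in terms of $k$, because the action is not acylindrical. For the action on the join of two lines \cite[Example 2.7]{MO}, the $Z_v$ are horizontal and vertical strips, and four segments can bound a large square. Here $X$ is simply connected and bounded, but its loops of length four have unbounded area. When there are no parabolic subgroups, this area bound is all that we need from the $\CAT(0)$ metric, and we obtain the following extension of Martin's theorem.

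\begin{theorem}\label{thm:hyperbolic}
Let $G$ act cocompactly on a connected simplicial complex $X$. Assume that the $1$--skeleton is hyperbolic, that the action on it is acylindrical, and that for every $k$ the edge loops of length at most $k$ bound simplicial discs with boundedly many triangles. If every $G_\sigma$ is hyperbolic and $G_\tau$ is quasiconvex in $G_\sigma$ whenever $\sigma\subset\tau$, then $G$ is hyperbolic and every $G_\sigma$ is quasiconvex in $G$.
\end{theorem}

Several ideas are borrowed. Domains and their finiteness come from \cite{Dah,Mar,Ali}; we need only the parabolic case, which we prove algebraically. Our broken paths are de-electrifications, as in \cite{Spr}. Hamenst\"adt \cite{Ham} deduces hyperbolicity of a graph from that of a cone-off under a bounded penetration hypothesis, which is not available here, and Kapovich and Sardar \cite{KS} reprove the Bestvina--Feighn theorem by constructing a slim family of paths. The Coloring Lemma \ref{lem:coloring} is a uniform case of the finite union theorem of Bell and Dranishnikov \cite{BD1}. The Bigon Lemma \ref{lem:bigon} adapts the proof that coarsely simply connected spaces of asymptotic dimension one are quasi-trees \cite{FW,Gen,BD2}. Our contribution is to apply these last two ideas to unions of segments.

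Section \ref{sec:background} collects the background. Section \ref{sec:construct} finds the peripheral subgroups and builds $Z$ and the $Z_\sigma$. Section \ref{sec:tools} studies loops with boundedly many segments, and Section \ref{sec:hyp} proves that $Z$ is hyperbolic and deduces the theorems.

\section{Background}\label{sec:background}

Graphs are simplicial with edges of length $1$. By a point of a graph we mean a vertex, and by a path in a graph we mean an edge path.

\subsection{Relatively Hyperbolic Groups}

As in \cite{Ali}, the peripheral structure of a relatively hyperbolic group $H$ is a finite, possibly empty, collection $\PP$ of infinite finitely generated subgroups. In particular $H$ is finitely generated. The conjugates of members of $\PP$ are the \emph{maximal parabolic subgroups}. The collection is almost malnormal: for $P,P'\in\PP$ and $h\in H$, the group $P\cap hP'h^{-1}$ is finite unless $P=P'$ and $h\in P$ \cite[Proposition 2.36]{Osi}. Hence a maximal parabolic subgroup is its own commensurator in $H$.

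\begin{definition}[Cusped Space]\label{def:cusped}
The \emph{horoball} on a connected graph $\Lambda$ has a vertex $(x,n)$, said to have \emph{depth} $n$, for each $x\in\Lambda$ and integer $n\ge0$. Vertical edges join $(x,n)$ to $(x,n+1)$, and horizontal edges join $(x,n)$ to $(y,n)$ when $0<d_\Lambda(x,y)\le 2^n$.

Let $\PP$ be a finite collection of infinite finitely generated subgroups of a group $H$. Let $H$ act cocompactly, and freely on vertices, on a connected locally finite graph $\Gamma$. For each $P\in\PP$, let $\Gamma_P$ be a nonempty connected subgraph on which $P$ acts cocompactly. A \emph{cusped space} for $(H,\PP)$ is obtained from $\Gamma$ by gluing on, for each coset $hP$, the horoball on $h\Gamma_P$ along its part of depth $0$. It is a \emph{Groves--Manning space} if $\Gamma$ is a Cayley graph and each $\Gamma_P$ is spanned by $P$.
\end{definition}

A cusped space is locally finite and has finitely many $H$--orbits of points of each depth.

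\begin{theorem}[{\cite[Theorem 3.25]{GM}, \cite{Hru}}]\label{thm:GM}
Let $C$ be a Groves--Manning space for $(H,\PP)$. Then $(H,\PP)$ is relatively hyperbolic if and only if $C$ is hyperbolic.
\end{theorem}

We will verify hyperbolicity with the following criterion.

\begin{theorem}[{\cite[Proposition 3.1]{Bow}; see also \cite{MS}}]\label{thm:guess}
Let $Z$ be a connected graph and $R\ge0$. Suppose that each pair of points $x,y$ is assigned a connected subgraph $\LL(x,y)=\LL(y,x)$ containing them, so that
\begin{enumerate}
\item $\LL(x,y)$ has diameter at most $R$ whenever $d(x,y)\le1$, and
\item $\LL(x,y)$ lies in the $R$--neighborhood of $\LL(x,z)\cup\LL(z,y)$ for all $x,y,z$.
\end{enumerate}
Then $Z$ is hyperbolic, and the Hausdorff distance between $\LL(x,y)$ and any geodesic from $x$ to $y$ is bounded in terms of $R$.
\end{theorem}

\subsection{Quasiconvexity}

Let $H<H'$ be relatively hyperbolic groups. We say that $H$ has the \emph{induced structure} if its maximal parabolic subgroups are exactly the infinite groups $H\cap P'$ with $P'$ maximal parabolic in $H'$. It is \emph{full} if each such infinite $H\cap P'$ has finite index in $P'$.

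Suppose $H$ has the induced structure, and let $C,C'$ be cusped spaces for $H,H'$. A map of vertex sets $C\to C'$ is \emph{standard} if it is $H$--equivariant, preserves depth, and sends the part of positive depth of each horoball into a single horoball by a formula $(x,n)\mapsto(f(x),n)$. The map of \cite[Lemma 3.1]{AGM} between Groves--Manning spaces is an example.

\begin{lemma}\label{lem:standard}
Standard maps exist and are Lipschitz, and any two are a bounded distance apart.
\end{lemma}
\begin{proof}
By almost malnormality, the horoball stabilized by $H\cap P'$ must be sent to the one stabilized by $P'$. Subject to this, since $H$ acts freely, a standard map amounts to an arbitrary choice of images for representatives of the finitely many orbits of points of depth $0$ and $1$. Hence two standard maps are a bounded distance apart. By cocompactness, a standard map is Lipschitz on the part of depth at most $1$, and the maps $f$ between the bases of horoballs are $L$--Lipschitz for a single integer $L$. The ends of each deeper edge are therefore sent to points at most $L$ apart.
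\end{proof}

Compositions of standard maps are standard. Taking $H=H'$, we see that any two cusped spaces for a relatively hyperbolic group are quasi-isometric by a standard map. So all of them are hyperbolic, and the choices of spaces and map in the next theorem are immaterial.

\begin{theorem}[{\cite[Section 3]{AGM}, \cite[Theorem A.10]{MMP}, \cite{Hru}}]\label{thm:RQC}
Let $H<H'$ be relatively hyperbolic groups, where $H$ has the induced structure. Then $H$ is RQC in $H'$ if and only if a standard map $C\to C'$ has quasiconvex image.
\end{theorem}

\subsection{\texorpdfstring{$M_\kappa$}{M-kappa}--Complexes}

An $M_\kappa$--complex is a simplicial complex whose simplices are geodesic simplices in the model spaces of curvature $\kappa$, glued by isometries and given the path metric. Simplices are closed, and the \emph{carrier} of a point is the smallest simplex containing it. Actions are by simplicial isometries. An action is \emph{cocompact} if there are finitely many orbits of simplices; the complex is then quasi-isometric to its $1$--skeleton \cite[I.7]{BH}. It is \emph{acylindrical} if there is $A$ such that any two points at distance at least $A$ have finite common stabilizer. Simplicial maps are allowed to collapse simplices.

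\begin{lemma}\label{lem:disc}
Let $X$ be a $\CAT(0)$ $M_\kappa$--complex with finitely many isometry types of simplices. For every $k$ there is $m$ such that the following hold.
\begin{enumerate}
\item If two vertices are joined by a geodesic of length at most $k$ lying in a subcomplex $D$, then they are joined by a path of at most $m$ edges of $D$.
\item Every simplicial map to $X$ from a circle with at most $k$ edges extends to a simplicial map from a disc with at most $m$ triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
The barycentric coordinates are uniformly Lipschitz functions on $X$, and at each point one of them is at least $1/(\dim X+1)$. So there is $\varepsilon>0$ such that every set of diameter at most $\varepsilon$ lies in the open star of a vertex. Recall that a simplicial approximation moves each image point within its carrier.

For (1), cut the geodesic into boundedly many pieces of length at most $\varepsilon/2$ and take a simplicial approximation. For (2), cone the loop to one of its points along geodesics. By convexity of the metric, this gives a map of a disc whose Lipschitz constant is bounded in terms of $k$. It therefore has a simplicial approximation on a triangulation of bounded size which subdivides the given circle. The approximation agrees with the given map on the original vertices and keeps each subdivided edge inside its original image. Adding a collar of collapsed triangles restores the given boundary map.
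\end{proof}

\subsection{Complexes of Groups}

In the setting of Theorem \ref{thm:complex}, $G$ acts cocompactly on $X$, the simplex stabilizers are conjugates of the local groups, and the inclusions between them are identities or conjugates of the structure maps \cite[III.$\mathcal C$]{BH}. This remains true after a barycentric subdivision making $X$ simplicial. Thus Theorem \ref{thm:complex} follows from Theorem \ref{thm:main}.

\begin{convention}\label{conv}
The peripheral structures in these theorems are understood to be compatible. That is, conjugation by $g\in G$ carries the maximal parabolic subgroups of $G_\sigma$ to those of $G_{g\sigma}$, and for $\sigma\subset\tau$ the subgroup $G_\tau<G_\sigma$ has the induced structure.
\end{convention}

\begin{remark}
The same convention is in force in \cite{Ali}, where the boundary of $G_\tau$ is identified with its limit set in the boundary of $G_\sigma$. Theorem \ref{thm:main} is false without it. For instance, $G=\ZZ^2*\langle s\rangle*\langle t\rangle$ is an acylindrical amalgam of $\langle\ZZ^2,s^2,t\rangle$ and $\langle\ZZ^2,s,t^2\rangle$ over $\langle\ZZ^2,s^2,t^2\rangle$. The vertex groups are hyperbolic relative to $\langle\ZZ^2,s^2\rangle$ and $\langle\ZZ^2,t^2\rangle$ respectively, and the edge group is full RQC in both. But neither peripheral subgroup has finite index in an almost malnormal subgroup of $G$.
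\end{remark}

\section{Constructing \texorpdfstring{$Z$}{Z}}\label{sec:construct}

From now on $G$ and $X$ are as in Theorem \ref{thm:main}, and all constants may depend on them and on the choices made in this section.

\subsection{Domains and Parabolic Subgroups}

\begin{definition}
The \emph{domain} $D(H)$ of a subgroup $H<G$ is the subcomplex of $X$ consisting of the simplices $\sigma$ for which $H\cap G_\sigma$ is infinite. Commensurable subgroups have the same domain.
\end{definition}

\begin{lemma}\label{lem:domain}
Let $v$ be a vertex of $X$, let $Q$ be a maximal parabolic subgroup of $G_v$, and let $P$ be the commensurator of $Q$ in $G$. Then $D(Q)$ is finite and connected, and $Q$ has finite index in $P$. For every $\sigma\subset D(Q)$, the group $P\cap G_\sigma$ is maximal parabolic in $G_\sigma$ and has finite index in $P$.
\end{lemma}
\begin{proof}
If $u$ is a vertex of $D(Q)$, the infinite group $Q\cap G_u$ fixes the geodesic $[v,u]$, which therefore has length less than $A$. This geodesic lies in $D(Q)$, since a group fixing a point has a finite index subgroup fixing its carrier pointwise. By Lemma \ref{lem:disc}(1), the $1$--skeleton of $D(Q)$ is a connected graph of finite diameter.

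We claim that for every $\sigma\subset D(Q)$, some maximal parabolic subgroup $Q_\sigma$ of $G_\sigma$ is commensurable with $Q$. This holds for $v$, so it suffices to pass in both directions between simplices $\sigma\subset\tau$ of $D(Q)$. Given $Q_\sigma$, the group $Q_\sigma\cap G_\tau$ is infinite, so it is maximal parabolic in $G_\tau$, and it has finite index in $Q_\sigma$ by fullness. Given $Q_\tau$, it has finite index in a maximal parabolic subgroup of $G_\sigma$, again by Convention \ref{conv} and fullness. This proves the claim. Since $Q_\sigma$ is its own commensurator in $G_\sigma$, we have $Q_\sigma=P\cap G_\sigma$.

There are finitely many $G$--orbits of pairs consisting of a simplex and a maximal parabolic subgroup of its stabilizer, and an element carrying $(\sigma,Q_\sigma)$ to $(\sigma',Q_{\sigma'})$ lies in $P$. Hence $P$ acts on $D(Q)$ with finitely many orbits of simplices. The stabilizers $Q_\sigma$ for this action are all commensurable, so the $1$--skeleton of $D(Q)$ is locally finite. Having finite diameter, it is finite. Thus $Q=P\cap G_v$ has finite index in $P$, and so does each $Q_\sigma$.
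\end{proof}

Let $\PP$ be a set of conjugacy representatives for the groups $P$ arising in Lemma \ref{lem:domain}. It is finite by cocompactness. Each $P\in\PP$ is infinite, finitely generated, and equal to its own commensurator, and it preserves the finite connected complex $D(P)=D(Q)$.

\begin{corollary}\label{cor:bijection}
For each simplex $\sigma$, the rule $gP\mapsto gPg^{-1}\cap G_\sigma$ is a $G_\sigma$--equivariant bijection from the set of cosets $gP$ with $P\in\PP$ and $\sigma\subset gD(P)$ to the set of maximal parabolic subgroups of $G_\sigma$.
\end{corollary}
\begin{proof}
The cosets $gP$ correspond bijectively to the conjugates $gPg^{-1}$. Every maximal parabolic subgroup of $G_\sigma$ has finite index in one of a vertex stabilizer, so by Lemma \ref{lem:domain} taking commensurators in $G$ gives an inverse.
\end{proof}

\subsection{The Cusped Space and Its Subspaces}

Fix a finite connected subcomplex $F\subset X$ with $GF=X$ which contains $D(P)$ for every $P\in\PP$. For a simplex $\sigma$, put
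\[\Gamma_\sigma=\{g\in G \mid \sigma\subset gF\}.\]
This is a nonempty finite union of cosets $G_\sigma g$, and $h\Gamma_\sigma=\Gamma_{h\sigma}$. The group $G$ is finitely generated, since it acts cocompactly on a connected complex with finitely generated stabilizers. Choose a finite generating set so large that each $P\in\PP$ and each $\Gamma_\sigma$ spans a connected subgraph of the Cayley graph. This is possible because the groups $P$ and $G_\sigma$ are finitely generated and there are finitely many orbits of simplices.

\begin{definition}
Let $Z$ be the resulting Groves--Manning space for $(G,\PP)$, with metric $d$. For a point $z\in Z$, put
\[D(z)=\begin{cases} gF & \text{if } z=g\in G,\\ gD(P) & \text{if $z$ has positive depth in the horoball on } gP.\end{cases}\]
Let $Z_\sigma$ be the subgraph spanned by $\{z\mid\sigma\subset D(z)\}$, and let $d_\sigma$ be its path metric.
\end{definition}

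Each $D(z)$ is a nonempty connected subcomplex of a translate of $F$. We have $gZ_\sigma=Z_{g\sigma}$, and $Z_\tau\subset Z_\sigma$ whenever $\sigma\subset\tau$.

\begin{lemma}\label{lem:subspaces}
Each $Z_\sigma$ is a cusped space for $G_\sigma$. The $Z_\sigma$ are uniformly hyperbolic, and $Z_\tau$ is uniformly quasiconvex in $Z_\sigma$ for $\sigma\subset\tau$.
\end{lemma}
\begin{proof}
If $\sigma\subset gD(P)$ and $p\in P$, then $\sigma\subset gpD(P)\subset gpF$, so $gP\subset\Gamma_\sigma$. Thus $Z_\sigma$ consists of the graph spanned by $\Gamma_\sigma$ together with the entire horoballs on the cosets of Corollary \ref{cor:bijection}. For such a coset, $gPg^{-1}\cap G_\sigma$ has finite index in $gPg^{-1}$, so it acts cocompactly on $gP$. Hence $Z_\sigma$ fits Definition \ref{def:cusped}. The inclusions $Z_\tau\subset Z_\sigma$ are standard maps, so the remaining statements follow from Theorems \ref{thm:GM} and \ref{thm:RQC}, with uniform constants by cocompactness.
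\end{proof}

\section{Geometric Tools}\label{sec:tools}

\subsection{Taut Paths and Finiteness}

Let $B$ be the graph with the same vertices as $X$, in which distinct vertices $u,v$ are adjacent if $Z_u\cap Z_v\ne\varnothing$. Equivalently, $u$ and $v$ lie in a common translate of $F$. So $B$ is quasi-isometric to the $1$--skeleton of $X$ by the identity on vertices. In particular $B$ is hyperbolic, and there is an integer $A'\ge1$ such that
\begin{equation}\label{eq:acyl}
d_B(u,v)\ge A'\quad\Longrightarrow\quad G_u\cap G_v\text{ is finite.}
\end{equation}

\begin{definition}
A \emph{segment} is a geodesic, possibly constant, of some $(Z_\sigma,d_\sigma)$. A \emph{broken path} is a concatenation $s_0\cdots s_n$ in which each $s_i$ is a geodesic of $Z_{v_i}$ for a specified vertex $v_i$, the \emph{label} of $s_i$. A broken path is \emph{taut} if, among broken paths with the same endpoints and the same first and last labels, it has the fewest segments and, subject to that, the least length.
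\end{definition}

Consecutive labels are equal or adjacent in $B$. Conversely, every path $v_0,\dots,v_n$ in $B$ is the sequence of labels of a broken path from any given point of $Z_{v_0}$ to any given point of $Z_{v_n}$. So taut paths exist, and their labels form geodesics of $B$. A subpath of a taut path is taut, with its inherited labels. Otherwise we could splice in a better one and straighten the two pairs of adjacent segments with equal labels.

\begin{lemma}[Finiteness]\label{lem:finite}
For every $r$ there is an integer $\rho(r)\ge1$ such that the following hold.
\begin{enumerate}
\item If $x,y\in Z_\sigma$ and $d(x,y)\le r$, then $d_\sigma(x,y)\le\rho(r)$.
\item A taut path whose endpoints are at most $r$ apart has length at most $\rho(r)$.
\item If $d_B(u,v)\ge A'$, then at most $\rho(r)$ points of $Z_u$ lie within $r$ of $Z_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three statements concern quadruples $(x,y,\sigma,\tau)$ with $x\in Z_\sigma$, $y\in Z_\tau$ and $d(x,y)\le r$. In (1) we have $\sigma=\tau$, in (2) they are the first and last labels, and in (3) they are $u$ and $v$.

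Suppose $x$ has depth greater than $r$. A geodesic of $Z$ from $x$ to $y$ then stays at positive depth in the horoball on a single coset $gP$, so it lies in $Z_\sigma\cap Z_\tau$. This gives (1) and (2) with the bound $r$. Moreover $G_\sigma\cap G_\tau$ contains a finite index subgroup of $gPg^{-1}$, so by \eqref{eq:acyl} this case does not occur in (3).

The quadruples in which $x$ has depth at most $r$ fall into finitely many $G$--orbits, because $Z$ is locally finite and each $D(z)$ is finite. The lengths in (1) and (2) depend only on the orbit, so they are bounded. In (3), an orbit contains at most $|G_u\cap G_v|$ quadruples ending in the given pair $(u,v)$. This number is finite by \eqref{eq:acyl} and is determined by the orbit, so summing over the orbits gives a bound independent of $u$ and $v$.
\end{proof}

\begin{corollary}\label{cor:qi}
For $\sigma\subset\tau$, geodesics of $Z_\tau$ are uniform quasigeodesics of $Z_\sigma$.
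\end{corollary}
\begin{proof}
Let $q$ be the quasiconvexity constant from Lemma \ref{lem:subspaces} and let $x,y\in Z_\tau$. Moving each point of a $Z_\sigma$--geodesic from $x$ to $y$ to a nearest point of $Z_\tau$ shows that $d_\tau(x,y)\le\rho(2q+1)\,d_\sigma(x,y)$.
\end{proof}

\subsection{The Filling, Coloring and Bigon Lemmas}

For $U\subset Z$, let $\Rips_r(U)$ be the simplicial complex whose simplices are the sets of points of $U$ of $d$--diameter at most $r$. An \emph{$r$--chain} is a finite sequence of points in which consecutive terms are at $d$--distance at most $r$.

\begin{lemma}[Filling]\label{lem:filling}
For every $k$ there are $n,r\ge1$ such that every closed broken path with at most $k$ segments lies in a union $U$ of at most $n$ segments and is null-homotopic in $\Rips_r(U)$.
\end{lemma}
\begin{proof}
In this proof, bounded means bounded in terms of $k$. If two cyclically consecutive segments meet at $z$, their labels are joined by an edge path of bounded length in $D(z)$. Insert constant segments at $z$ labeled by the vertices of this path. After boundedly many insertions, there are at least three segments, and the labels of any two consecutive segments span a vertex or edge of $D(z)$, where $z$ is their junction point. The labels now define a simplicial map from a circle to $X$, with vertices of the circle corresponding to segments and edges to junctions. By Lemma \ref{lem:disc}(2), it extends to a simplicial map $f:\Delta\to X$ from a disc with boundedly many triangles.

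For each edge or triangle $t$ of $\Delta$ choose a point $z_t\in Z_{f(t)}$, using the junction point when $t$ is a boundary edge. Whenever $e$ is an edge of a triangle $t$, both $z_e$ and $z_t$ lie in $Z_{f(e)}$, and we join them by a geodesic of $Z_{f(e)}$. Let $U$ be the union of these segments and the given loop.

The arcs from the barycenters of the triangles to the midpoints of their edges cut $\Delta$ into cells, one for each vertex $a$ of $\Delta$. Map these arcs to the segments just chosen, and map $\partial\Delta$ to the given loop, with midpoints going to junctions. The boundary of the cell of $a$ is sent to a polygon $c\subset U\cap Z_{f(a)}$ with boundedly many sides. It suffices to contract each such $c$ in $\Rips_r(U)$.

By Corollary \ref{cor:qi}, the sides of $c$ are uniform quasigeodesics in the hyperbolic graph $Z_{f(a)}$, so $c$ is $q$--quasiconvex there for a bounded $q$. Join one point of $c$ to all the others by geodesics of $Z_{f(a)}$. Geodesics to consecutive points uniformly fellow travel, so they give a null-homotopy of $c$ in a Rips complex of bounded parameter, using only points within $q$ of $c$. Moving each of these points to a nearest point of $c$ increases the parameter by at most $2q$ and puts the homotopy in $\Rips_r(U)$ with $r$ bounded.
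\end{proof}

\begin{lemma}[Coloring]\label{lem:coloring}
For all $n,r$ there is $K_0$ such that the points of any union $U$ of at most $n$ segments can be colored with two colors so that every monochromatic $r$--chain has diameter at most $K_0$.
\end{lemma}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Write $U=U'\cup s$, where $s$ is a segment and $U'$ has been colored with bound $K'$. Put $r'=K'+2r$. Cut $s$ into blocks of $\rho(r')$ consecutive points, the last possibly shorter, and color the blocks alternately. By Lemma \ref{lem:finite}(1), distinct blocks of the same color are more than $r'$ apart. Give each point of $s\setminus U'$ the color of its block.

In a monochromatic $r$--chain, each run of consecutive terms from $U'$ has diameter at most $K'$. The remaining terms therefore form a monochromatic $r'$--chain in $s\setminus U'$, which lies in a single block. So the whole chain has diameter at most $\rho(r')+2(K'+r)$.
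\end{proof}

\begin{lemma}[Bigon]\label{lem:bigon}
For every $k$ there is $K$ with the following property. If $\alpha$ and $\beta$ are broken paths from $w$ to $w'$ with at most $k$ segments in total, then there is a $K$--chain from $w$ to $w'$ whose terms lie on $\beta$ and within $K$ of $\alpha$.
\end{lemma}
\begin{proof}
Apply the Filling Lemma to $\alpha\beta^{-1}$ to obtain $U$ and $r$, and color $U$ by the Coloring Lemma. Partition $U$ into \emph{clusters}, two points being in the same cluster if a monochromatic $r$--chain joins them. Clusters have diameter at most $K_0$. Let $\Theta$ be the graph whose vertices are the clusters, with distinct clusters adjacent when they are at most $r$ apart. A simplex of $\Rips_r(U)$ meets at most one cluster of each color, so sending each point to its cluster defines a simplicial map $\Rips_r(U)\to\Theta$.

The images of $\alpha$ and $\beta$ in $\Theta$ are homotopic relative to their endpoints, so they lift to paths with common endpoints in the universal cover of $\Theta$. This cover is a tree, so both lifts visit every vertex of the geodesic between their endpoints. Projecting the geodesic gives a path in $\Theta$ from the cluster of $w$ to that of $w'$ in which every cluster meets both $\alpha$ and $\beta$. Choose a point of $\beta$ in each, add $w$ and $w'$ at the ends, and take $K=2K_0+r$.
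\end{proof}

\section{Hyperbolicity of \texorpdfstring{$Z$}{Z}}\label{sec:hyp}

\subsection{Taut triangles are slim}

\begin{proposition}\label{prop:slim}
There is $R$ with the following property. Let $u_1,u_2,u_3$ be vertices of $X$ and let $x_i\in Z_{u_i}$. For $ij=12,23,31$, let $\eta_{ij}$ be a taut path from $x_i$ to $x_j$ with first label $u_i$ and last label $u_j$. Then $\eta_{12}$ lies in the $R$--neighborhood of $\eta_{23}\cup\eta_{31}$.
\end{proposition}
\begin{proof}
The labels form a geodesic triangle in $B$. Let $\phi$ be the map from this triangle to its comparison tripod $T$. Since $B$ is hyperbolic, the fibers of $\phi$ have diameter at most some integer $\delta$ independent of the triangle \cite[III.H.1.17]{BH}. Put $M=A'+\delta$.

Let $w$ be a point of $\eta_{12}$, on a segment with label $o$. By symmetry we may assume that $\phi(o)$ lies on the closed leg of $T$ ending at $\phi(u_1)$. Define the \emph{height} of a vertex $u$ of $B$ by
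\[h(u)=\max_{j=2,3}\big(d_B(u_1,u_j)-d_B(u,u_j)\big)-d_B(u_1,o).\]
This function is integer valued and $1$--Lipschitz. On the triangle it equals $d_T(\phi(u_1),\phi(u))-d_T(\phi(u_1),\phi(o))$, so we also regard it as a function on $T$. It increases along $\eta_{12}$, vanishes at $o$, and is nonnegative at the center of $T$. The height of a labeled segment is the height of its label.

\medskip
\noindent\emph{Step 1: cutting off the corners.} From the loop $\eta_{12}\eta_{23}\eta_{31}$, delete every segment whose height is not in $[-M,M]$. At most $2M+1$ segments of each side remain. The set $\{|h|>M\}\subset T$ has at most three components, at most one of which has negative height, and each component accounts for one gap in the loop. The labels on the two sides of a gap have height $\pm M$ and the same image under $\phi$, so they are joined by a geodesic of $B$ of length at most $\delta$. Close the gap with a broken path labeled by this geodesic. We call it an \emph{upper} or \emph{lower bridge} according to the sign. Segments of an upper bridge have height at least $A'$, and those of a lower bridge have height at most $-A'$.

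Let $\alpha$ be the part of the new loop that runs from $w$ backwards along $\eta_{12}$ and then across the lower bridge, or that stops at $x_1$ if there is no lower bridge. It ends at a point $w'$ of $\eta_{31}$. Let $\beta$ be the rest of the loop, also oriented from $w$ to $w'$. Together $\alpha$ and $\beta$ have at most $k=3(2M+1)+3(\delta+1)+1$ segments. Let $K$ be the constant of the Bigon Lemma for this $k$.

\medskip
\noindent\emph{Step 2: counting.} Let $E$ be the set of points of $\beta$ that lie within $K$ of $\alpha$ and do not lie on $\eta_{23}\cup\eta_{31}$. Take $b\in E$ and a point $a$ of $\alpha$ with $d(a,b)\le K$. Then
\begin{itemize}
\item $a$ lies on $\eta_{12}$ before $w$, on a segment of height at most $0$, or on the lower bridge;
\item $b$ lies on $\eta_{12}$ after $w$, on a segment of height at least $0$, or on an upper bridge.
\end{itemize}
If the first alternative holds for both, then the subpath of $\eta_{12}$ from $a$ to $b$ is taut and passes through $w$. By Lemma \ref{lem:finite}(2) it has length at most $\rho(K)$, which leaves at most $\rho(K)+1$ possibilities for $b$. In every other case the heights of the two segments differ by at least $A'$, so their labels are at least $A'$ apart in $B$. By Lemma \ref{lem:finite}(3), each of the at most $k^2$ pairs of segments then leaves at most $\rho(K)$ possibilities for $b$. Hence
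\[|E|\le N:=(k^2+1)\rho(K)+1.\]

Take the $K$--chain from $w$ to $w'$ given by the Bigon Lemma, and shorten it so that it has no repeated terms. Until it first meets $\eta_{23}\cup\eta_{31}$, which it does at $w'$ at the latest, its terms lie in $E$. Therefore $d(w,\eta_{23}\cup\eta_{31})\le KN$, and we take $R=KN$.
\end{proof}

\subsection{\texorpdfstring{$G$}{G} is relatively hyperbolic}

\begin{proof}[Proof of Theorems \ref{thm:complex} and \ref{thm:main}]
As noted in Section \ref{sec:background}, it suffices to prove Theorem \ref{thm:main}. Fix a simplex $\sigma$ of $X$ and a vertex $v$ of $\sigma$. For each $x\in Z$ choose a vertex $\ell(x)$ of $D(x)$, taking $\ell(x)=v$ whenever $x\in Z_v$. For each unordered pair $x,y$, let $\LL(x,y)$ be the image of a taut path from $x$ to $y$ with first label $\ell(x)$ and last label $\ell(y)$. Lemma \ref{lem:finite}(2) and Proposition \ref{prop:slim} give the two hypotheses of Theorem \ref{thm:guess}. So $Z$ is hyperbolic, and $(G,\PP)$ is relatively hyperbolic by Theorem \ref{thm:GM}. Statement (1) follows from the definition of $\PP$ and Lemma \ref{lem:domain}.

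For (2), the group $gPg^{-1}\cap G_\sigma$ is infinite exactly when $\sigma\subset gD(P)$. So $G_\sigma$ is full in $G$ by Lemma \ref{lem:domain}, and it has the induced structure by Corollary \ref{cor:bijection}. If $x,y\in Z_\sigma$, then $\ell(x)=\ell(y)=v$, so $\LL(x,y)$ is a single geodesic of $Z_v$. It stays uniformly close to $Z_\sigma$ by Lemma \ref{lem:subspaces}, and every geodesic of $Z$ from $x$ to $y$ stays uniformly close to it by Theorem \ref{thm:guess}. Thus the inclusion $Z_\sigma\subset Z$ is a standard map with quasiconvex image, and $G_\sigma$ is RQC in $G$ by Theorem \ref{thm:RQC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Give every $G_\sigma$ the empty peripheral structure, so that $\PP$ is empty and $Z$ is a Cayley graph of $G$. The metric on $X$ was used in three places: in Lemma \ref{lem:domain}, to show that $B$ is hyperbolic and satisfies \eqref{eq:acyl}, and through Lemma \ref{lem:disc}(2) in the Filling Lemma. The first is now vacuous, and the other two are supplied by the hypotheses. The proof above therefore shows that $Z$ is hyperbolic and that each $Z_\sigma$, hence each $G_\sigma$, is quasiconvex in it.
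\end{proof}

\begin{thebibliography}{MMP}

\bibitem[AGM]{AGM} I.~Agol, D.~Groves and J.~F.~Manning, \emph{Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. 13 (2009), 1043--1073.

\bibitem[Ali]{Ali} D.~Alizadeh, \emph{Combining relatively hyperbolic groups over a complex of groups}, arXiv:2510.02602.

\bibitem[BD1]{BD1} G.~Bell and A.~Dranishnikov, \emph{On asymptotic dimension of groups}, Algebr. Geom. Topol. 1 (2001), 57--71.

\bibitem[BD2]{BD2} G.~Bell and A.~Dranishnikov, \emph{Asymptotic dimension}, Topology Appl. 155 (2008), 1265--1296.

\bibitem[BF]{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101.

\bibitem[Bow]{Bow} B.~H.~Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014), 269--280.

\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

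\bibitem[Dah]{Dah} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003), 933--963.

\bibitem[FW]{FW} K.~Fujiwara and K.~Whyte, \emph{A note on spaces of asymptotic dimension one}, Algebr. Geom. Topol. 7 (2007), 1063--1070.

\bibitem[Gen]{Gen} T.~Gentimis, \emph{Asymptotic dimension of finitely presented groups}, Proc. Amer. Math. Soc. 136 (2008), 4103--4110.

\bibitem[GM]{GM} D.~Groves and J.~F.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008), 317--429.

\bibitem[Ham]{Ham} U.~Hamenst\"adt, \emph{Hyperbolic relatively hyperbolic graphs and disk graphs}, Groups Geom. Dyn. 10 (2016), 365--405.

\bibitem[Hru]{Hru} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010), 1807--1856.

\bibitem[KS]{KS} M.~Kapovich and P.~Sardar, \emph{Trees of hyperbolic spaces}, arXiv:2202.09526.

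\bibitem[MMP]{MMP} J.~F.~Manning and E.~Mart\'inez-Pedroza, \emph{Separation of relatively quasiconvex subgroups}, Pacific J. Math. 244 (2010), 309--334.

\bibitem[Mar]{Mar} A.~Martin, \emph{Non-positively curved complexes of groups and boundaries}, Geom. Topol. 18 (2014), 31--102.

\bibitem[MO]{MO} A.~Martin and D.~Osajda, \emph{A combination theorem for combinatorially non-positively curved complexes of hyperbolic groups}, arXiv:1807.10016.

\bibitem[MS]{MS} H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem[Osi]{Osi} D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no.~843.

\bibitem[PP]{PP} A.~Pal and S.~Paul, \emph{Complex of relatively hyperbolic groups}, arXiv:1703.03948.

\bibitem[Spr]{Spr} D.~Spriano, \emph{Hyperbolic HHS I: Factor systems and quasi-convex subgroups}, arXiv:1711.10931.

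\bibitem[Yam]{Yam} A.~Yaman, \emph{A topological characterisation of relatively hyperbolic groups}, J. Reine Angew. Math. 566 (2004), 41--89.

\end{thebibliography}

\end{document}
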